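\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mo}{\mathrm{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[Solvable monomial groups of prime degree]
{Classifying solvable monomial groups of prime degree by linear characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. B\'acskai, Flannery, and O'Brien gave generating
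matrices for one group from each conjugacy class of finite solvable
irreducible monomial subgroups of $\GL(p,\C)$. We give a short proof that
their list is complete and irredundant. Once all scalars are adjoined, such
a group splits over its diagonal subgroup. The original group is the kernel
of a linear character of the split group, and the values of this character
supply the parameters of the list. One argument covers every prime and
every solvable permutation part.
\end{abstract}

\maketitle

\section{Introduction}

An irreducible linear group of prime degree $p$ is either primitive or
conjugate to a group of monomial matrices. The classical literature on
finite complex linear groups concentrates on the first case, and usually
disregards scalars; see \cite{Blichfeldt}. In the second case there are
infinitely many conjugacy classes even modulo scalars. By a
\emph{classification} of these groups we understand an explicit list of
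generating sets, exactly one for each conjugacy class in $\GL(p,\C)$.

Conlon~\cite{Conlon} classified the finite irreducible $p$-subgroups of
$\GL(p,\C)$. B\'acskai took up general monomial groups of prime degree in
his thesis~\cite{Bacskai}, and Dixon and Zalesskii~\cite{DZ} treated the
non-solvable ones in $\SL(p,\C)$. The survey~\cite{DF} describes this work
and its background. Correcting and developing \cite{Bacskai}, B\'acskai,
Flannery, and O'Brien classified the finite solvable irreducible monomial
subgroups of $\GL(p,\C)$ for every $p$ \cite[Theorem~5.9]{BFO}. We reprove
that theorem, with the same list, as Theorem~\ref{Main}. The further
results of \cite{BFO}, on non-solvable groups and on primitive groups of
small degree, are not considered here.

The proof in \cite{BFO} first lists all possible diagonal subgroups, by
means of the Goursat--Remak theorem and Hensel lifting. It then solves the
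extension and conjugacy problems twice, for cyclic and for non-cyclic
permutation parts. The non-cyclic case needs a long calculation in an
integral group ring, and the description in \cite{BRW} of the normalizer of
an extraspecial group.

We study a finite group $G$ through $GZ$, where $Z$ is the group of
\emph{all} scalars. The extension problem for $GZ$ is trivial: up to
conjugacy, this group contains its own permutation part. Furthermore, $G$
is the kernel of a canonical linear character of $GZ$. The linear
characters of a semidirect product are easily written down, and conjugacy
is decided by following the values of the character on three matrices. The
diagonal subgroups of the finite groups thus emerge from the classification
instead of being needed for it. We quote only three textbook results:
Galois's theorem on solvable permutation groups of prime degree, Hall's
conjugacy theorem, and the factorization of primes in a cyclotomic ring. No
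result of \cite{Conlon} or \cite{BFO} is assumed.

Several ingredients are borrowed. The map $\gamma$ below and its use to
normalize a $p$-cycle, the diagonal generators of $p$-power order, the
Vandermonde matrix, and the choice of representatives come from \cite{BFO},
which in turn builds on \cite{Conlon}. Modules over cyclotomic integers are
a familiar tool for $p$-groups of maximal class~\cite{LGM}. Passing from $G$
to $GZ$ is classical, although the way back is troublesome in general
\cite[\S 1]{DF}. In degree $2$, linear groups are recovered from their
projective images in \cite{NPT}; the imprimitive subgroups of $\PGL(3,\C)$
are described in \cite[Theorem~4.7]{DI}. Subgroups of a finite extension of
a torus are classified by first cohomology in \cite[\S 3]{Greenlees}, and
Theorem~\ref{Split} can be read as the vanishing of such a cohomology
group.

\section{Preliminaries}

Let $D$ be the group of all diagonal matrices in $\GL(p,\C)$, and put
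$X=D\cap\SL(p,\C)$. We identify the scalar subgroup $Z$ with $\C^\times$.
Row and column indices are read modulo $p$, and $g\in\Sym(p)$ is identified
with the matrix that has $1$ in each position $(\alpha,\alpha g)$ and $0$
elsewhere. The monomial group is $\Mo(p,\C)=D\rtimes\Sym(p)$; let $\phi$ be
its projection onto $\Sym(p)$. A subgroup $G$ has \emph{diagonal subgroup}
$G\cap D$ and \emph{permutation part} $\phi(G)$. We write $g^w=w^{-1}gw$,
and use exponents for the action of $\Z\Sym(p)$ on $D$. A \emph{character}
is always a homomorphism to $\C^\times$.

\begin{notation}
Let $u$ be the least positive primitive root modulo $p$. Define permutations
$s\colon\alpha\mapsto\alpha+1$ and $t\colon\alpha\mapsto u\alpha$, so that
$s^t=s^u$. For $n\geq1$ put $\epsilon_n=\exp(2\pi\sqrt{-1}/n)$ and
\[
z_n=\mathrm{diag}(\epsilon_n,\ldots,\epsilon_n),\qquad
Z_n=\langle z_n\rangle,\qquad
b_n=\mathrm{diag}(\epsilon_n,\epsilon_n^{-1},1,\ldots,1).
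\]
Let $\gamma$ be the endomorphism $d\mapsto d^{1-s}$ of $D$.
\end{notation}

We have $D=XZ$ and $X\cap Z=Z_p$. If $d$ has diagonal entries $d_\alpha$,
then $\gamma(d)$ has diagonal entries $d_\alpha/d_{\alpha-1}$. Hence
\begin{equation}\label{gamma}
\ker\gamma=Z,\qquad \gamma(D)=X,\qquad s^d=s\gamma(d)\quad(d\in D).
\end{equation}

The classification has three steps.
\begin{itemize}
\item[(I)] List the $\langle s\rangle$-submodules of $D$ that contain $Z$
with finite index.
\item[(II)] Split $GZ$ over its diagonal subgroup, and recover $G$ from a
character.
\item[(III)] Find the effect of conjugation on that character.
\end{itemize}
They occupy Sections~\ref{Diagonal}, \ref{Extension}, and \ref{Conjugacy},
in this order.

\subsection{Permutation parts}

For a positive divisor $a$ of $p-1$, put $\hat a=(p-1)/a$ and
\[
T_a=\langle s,t^a\rangle\cong C_p\rtimes C_{\hat a}.
\]
We allow $\hat a=1$, in which case $T_a=\langle s\rangle$. The normalizer
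of $\langle s\rangle$ in $\Sym(p)$ is $T_1$. Galois's theorem
\cite[II.3.6]{Huppert} says that every solvable transitive subgroup of
$\Sym(p)$ is conjugate to some $T_a$.

A non-trivial normal subgroup of $T_a$ is transitive, so it contains the
unique Sylow $p$-subgroup $\langle s\rangle$. The latter is
self-centralizing, and is therefore the only non-trivial abelian normal
subgroup of $T_a$.

\subsection{Irreducibility}

An irreducible monomial group obviously has transitive permutation part.
The following partial converse is standard (cf.~\cite[\S 2]{BFO}).

\begin{lemma}\label{Lines}
Suppose that $G\leq\Mo(p,\C)$ has transitive permutation part and
non-scalar diagonal subgroup $A$. Then $G$ is irreducible, and every
$w\in\GL(p,\C)$ such that $A^w\leq D$ is monomial.
\end{lemma}

\begin{proof}
Call indices $\alpha,\beta$ equivalent if $d_\alpha=d_\beta$ for all
$d\in A$. There is more than one class, and $\phi(G)$ permutes the classes
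transitively. As $p$ is prime, they are singletons. So $A$ acts on the
coordinate lines by distinct characters, and every $A$-invariant subspace
is a sum of coordinate lines. Irreducibility follows from transitivity. If
$A^w\leq D$, then $w^{-1}$ maps coordinate lines to $A$-invariant lines,
and so is monomial.
\end{proof}

\section{Diagonal subgroups}\label{Diagonal}

Let $f=1+\mathrm{x}+\cdots+\mathrm{x}^{p-1}$, let $\zeta=\epsilon_p$, and
let $R=\Z[\zeta]\cong\Z[\mathrm{x}]/(f)$. Since $f(s)$ annihilates $X$, the
group $X$ is an $R$-module on which $\zeta$ acts as $s$ and $1-\zeta$ acts
as $\gamma$. Let $\sigma$ be the automorphism $\zeta\mapsto\zeta^u$ of $R$.
We need the following facts \cite[Chapter~I, \S\S 3, 8--10]{Neukirch}.
\begin{itemize}
\item[(a)] $R$ is a Dedekind domain. In particular, non-zero ideals factor
uniquely into prime ideals, and $J/IJ\cong R/I$ for non-zero ideals $I,J$.
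\item[(b)] The ideal $\fp=(1-\zeta)$ has index $p$, and $pR=\fp^{p-1}$.
\item[(c)] For a prime $q\neq p$, fix monic $g_1,h\in\Z[\mathrm{x}]$ such
that $f\equiv g_1h \bmod q$ and $g_1$ is irreducible modulo $q$. Let $v$ be
the index of $\langle q\rangle$ in $\F_p^\times$. Put $\fq_1=(q,g_1(\zeta))$
and $\fq_{r+1}=\sigma(\fq_r)$. Then $\fq_1,\ldots,\fq_v$ are distinct prime
ideals, $\fq_{v+1}=\fq_1$, $qR=\fq_1\cdots\fq_v$, and
$(q,h(\zeta))=\fq_2\cdots\fq_v$.
\end{itemize}

\begin{definition}\label{Generators}
For $j\geq0$, write $j=\nu(p-1)-\kappa$ with $0\leq\kappa<p-1$, and put
\[
x_{p^j}=\gamma^\kappa(b_{p^\nu}).
\]
For $q$, $h$, $v$ as in (c), $1\leq r\leq v$, and any $\nu\geq0$, put
\[
x^{(r)}_{q,\nu}=b_{q^\nu}^{\,h(s)^\nu t^{r-1}}.
\]
Let $X_{p^j}$ and $X^{(r)}_{q,\nu}$ be the groups generated by the
$\langle s\rangle$-conjugates of these respective matrices. Let
$\mathcal W$ be the set of products
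\[
W=\prod_{q\neq p}\ \prod_{r=1}^{v}X^{(r)}_{q,\nu(q,r)},
\]
where the array of non-negative integers $\nu(q,r)$ has finitely many
non-zero entries.
\end{definition}

\begin{proposition}\label{Modules}\
\begin{itemize}
\item[{\rm(i)}] Every finite $\langle s\rangle$-submodule of $X$ is
$X_{p^j}\times W$ for exactly one $j$ and one array $\nu(q,r)$.
\item[{\rm(ii)}] $|X_{p^j}|=p^j$, $X_p=Z_p$,
$\gamma(X_{p^{j+1}})=X_{p^j}$, and $\gamma(W)=W$.
\item[{\rm(iii)}] $(X^{(r)}_{q,\nu})^t=X^{(r+1)}_{q,\nu}$, with $r$ read
modulo $v$. Also, $t$ normalizes each $X_{p^j}$, and acts on
$X_{p^{j+1}}/X_{p^j}$ by raising to the power $u^{-j}\bmod p$.
\end{itemize}
\end{proposition}

\begin{proof}
For an ideal $I$, let $X[I]$ consist of the elements of $X$ annihilated by
$I$. The module $X[nR]$ has order $n^{p-1}$ and is generated by $b_n$, so
$\rho\mapsto b_n^\rho$ induces an isomorphism $R/nR\to X[nR]$. By (a), the
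submodules of $R/nR$ are the $J/nR$ with $nR=IJ$, and $J/nR$ consists of
the elements annihilated by $I$. Thus the finite submodules of $X$ are the
\[
X[I]=\{b_n^\rho\mid\rho\in J\}\cong R/I \qquad (nR=IJ),
\]
one for each non-zero ideal $I$.

Taking $n=p^\nu$ and $J=\fp^\kappa$ gives $X_{p^j}=X[\fp^j]$. Taking
$n=q^\nu$ and $J=(q^\nu,h(\zeta)^\nu)=(\fq_2\cdots\fq_v)^\nu$ gives
$X^{(1)}_{q,\nu}=X[\fq_1^\nu]$. From $s^t=s^u$ we get
$(d^\rho)^t=(d^t)^{\sigma(\rho)}$ for $d\in X$, and so
$X[I]^t=X[\sigma(I)]$. Hence $X^{(r)}_{q,\nu}=X[\fq_r^\nu]$, and $t$
permutes these modules and normalizes $X_{p^j}$ as stated. Part (i) now
follows from unique factorization and the Chinese remainder theorem.

The kernel of $\gamma$ on $X$ is $X_p=Z_p$. Since $\gamma$ maps
$X_{p^{j+1}}$ into $X_{p^j}$, and the $p'$-group $W$ into itself, (ii)
follows by comparing orders. Lastly, $\gamma^j$ induces an isomorphism
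$X_{p^{j+1}}/X_{p^j}\to Z_p$. Both $s$ and $t$ centralize $Z_p$, and
$1-\zeta^u=(1-\zeta)(1+\zeta+\cdots+\zeta^{u-1})$. So for
$d\in X_{p^{j+1}}$,
\[
\gamma^j(d)=\gamma^j(d)^t=(d^t)^{(1-\zeta^u)^j}=\gamma^j(d^t)^{u^j}.
\]
This completes (iii).
\end{proof}

\begin{corollary}\label{WithScalars}
The $\langle s\rangle$-submodules of $D$ that contain $Z$ with finite index
are the groups $A_{j,W}=ZX_{p^{j+1}}W$, for $j\geq0$ and $W\in\mathcal W$.
We have $|A_{j,W}:Z|=p^j|W|$, and
\[
\gamma(A_{j,W})=X_{p^j}W,\quad\
A_{j,W}\cap X=X_{p^{j+1}}W,\quad\
\gamma^{-1}(A_{j,W})=A_{j+1,W}.
\]
\end{corollary}

\begin{proof}
By \eqref{gamma}, $\gamma$ induces an $\langle s\rangle$-isomorphism
$D/Z\to X$. Apply parts (i) and (ii) of the proposition, noting that
$Z\cap X=X_p\leq X_{p^{j+1}}$.
\end{proof}

\section{The extension problem}\label{Extension}

\subsection{Adjoining the scalars}

\begin{definition}
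A \emph{standard group} is a group $\Gamma=A_{j,W}\rtimes T_a$, where
$W^{t^a}=W$ and $(j,W)\neq(0,1)$.
\end{definition}

\begin{theorem}\label{Split}
If $G$ is a finite solvable irreducible subgroup of $\Mo(p,\C)$, then $GZ$
is conjugate to a standard group.
\end{theorem}

\begin{proof}
Put $\Gamma=GZ$. By Galois's theorem we may assume that $\phi(\Gamma)=T_a$.
Then $A=\Gamma\cap D$ is some $A_{j,W}$, and $W^{t^a}=W$ because $W$ is the
$p'$-part of $A\cap X$. Since $D=XZ$, the group $\Gamma$ contains an element
of $sX$. By \eqref{gamma} this element is $D$-conjugate to $s$, so we may
assume that $s\in\Gamma$.

Choose $d\in D$ with $t^ad\in\Gamma$. Then $\Gamma$ contains
$\langle s\rangle^{t^ad}=\langle s\rangle^d$, whence
$\gamma(d)=s^{-1}s^d\in A$. So $\Gamma\leq A^+T_a$, where
$A^+=\gamma^{-1}(A)=A_{j+1,W}$. By \eqref{gamma}, $N=A\langle s\rangle$ is
normal in $A^+T_a$. The quotient is solvable of order $p\hat a$, and has the
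two subgroups $\Gamma/N$ and $AT_a/N$ of order $\hat a$. The Hall
$p'$-subgroups of a finite solvable group are conjugate
\cite[VI.1]{Huppert}, so $\Gamma$ is conjugate to $AT_a$.

Finally, $A\neq Z$, because $ZT_a$ fixes the line spanned by
$(1,\ldots,1)$.
\end{proof}

\subsection{Recovering the finite group}

A \emph{supplement} in a standard group $\Gamma$ will mean a finite
subgroup $G$ such that $GZ=\Gamma$. Supplements are solvable, and
irreducible by Lemma~\ref{Lines}. Theorem~\ref{Split} reduces our task to
classifying them up to conjugacy.

\begin{lemma}\label{Kernel}
For each $n\geq1$, the map $\lambda\mapsto\ker\lambda$ is a bijection from
the characters of $\Gamma$ with $\lambda(z)=z^n$ for all $z\in Z$ to the
supplements $G$ with $G\cap Z=Z_n$.
\end{lemma}

\begin{proof}
Given $\lambda$, its kernel $G$ satisfies $G\cap Z=Z_n$. Also $GZ=\Gamma$,
since $\lambda(Z)=\C^\times$, and $G$ is finite since $\Gamma/Z$ is.
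Conversely, given $G$, the formula $\lambda(gz)=z^n$ for $g\in G$, $z\in Z$
is well defined, and gives the only such character with kernel $G$.
\end{proof}

We call $\lambda$ the \emph{character of $G$}. If $G$ and $G'=G^w$ are
supplements in $\Gamma$ and $\Gamma'$, with characters $\lambda$ and
$\lambda'$, then $\Gamma'=\Gamma^w$ and
\begin{equation}\label{Transport}
\lambda'(g^w)=\lambda(g)\qquad(g\in\Gamma).
\end{equation}

\begin{definition}\label{Label}
A \emph{label} is a string $(a,j,k,m,c;W,l,i)$ in which $a,j,W$ define a
standard group, $k\geq0$, $m\geq1$ is prime to $p$, $0\leq c<\hat a$,
$0\leq l,i<p$, and
\begin{itemize}
\item[(L1)] $l=0$ if $j=0$, while $k\geq1$ if $j\geq1$;
\item[(L2)] $l=0$ unless $\hat a$ divides $j$;
\item[(L3)] $i=0$ unless $\hat a=1$.
\end{itemize}
We calculate with $l$ and $i$ modulo $p$, and with $c$ modulo $\hat a$. The
group with this label is
\begin{equation}\label{Group}
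\big\langle\, sz_{p^{k+1}}^i,\ t^az_{m\hat a}^c,\ Y_{j,k,l},\ W,\ z_m
\,\big\rangle,
\end{equation}
where $Y_{0,k,0}=Z_{p^k}$, and
$Y_{j,k,l}=\langle x_{p^{j+1}}z_{p^{k+1}}^l,\,X_{p^j},\,z_{p^k}\rangle$ for
$j\geq1$.
\end{definition}

\begin{notation}
Given $a,j,k,m,W$, we abbreviate
\[
A=A_{j,W},\qquad B=\gamma(A)=X_{p^j}W,\qquad x=x_{p^{j+1}},\qquad n=p^km.
\]
Thus $A=ZB\langle x\rangle$, and $A\cap X=B\langle x\rangle$ contains $B$
with index $p$. Put $\xi=\epsilon_{p^{k+1}}^{-n}$ and
$\eta=\epsilon_{m\hat a}^{-n}$. These roots of unity have orders $p$ and
$\hat a$, respectively.
\end{notation}

\begin{theorem}\label{Labels}
Formula \eqref{Group} gives a bijection from the labels to the supplements
in standard groups. The character of the group \eqref{Group} is trivial on
$B$, is $z\mapsto z^n$ on $Z$, and satisfies
\[
\lambda(s)=\xi^i,\qquad \lambda(t^a)=\eta^c,\qquad
\lambda(x)=\xi^l\ \text{ if } j\geq1.
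\]
\end{theorem}

\begin{proof}
Fix $\Gamma=A\rtimes T_a$ and $n=p^km$. We list the characters in
Lemma~\ref{Kernel}. A character of $\Gamma$ amounts to a character of $T_a$
together with a $T_a$-invariant character of $A$. The characters of $T_a$
are given by $s\mapsto\xi^i$, $t^a\mapsto\eta^c$, subject to
$iu^a\equiv i\bmod p$. This is (L3).

A character of $A$ is $s$-invariant if and only if it is trivial on
$\gamma(A)=B$. If $j=0$, then $A=Z\times B$. So there is exactly one such
character extending $z\mapsto z^n$, and it is $T_a$-invariant. If $j\geq1$,
then $Z_p\leq B$ and
\[
A/B=(ZB/B)\times\langle xB\rangle\cong (Z/Z_p)\times C_p.
\]
So $z\mapsto z^n$ extends if and only if $k\geq1$, and then
$\lambda(x)=\xi^l$ may be chosen freely. This accounts for (L1). By
Proposition~\ref{Modules}(iii), the extension is $t^a$-invariant if and
only if $lu^{aj}\equiv l\bmod p$, which is (L2).

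Each label therefore defines one character $\lambda$, and all the required
characters arise once. The group \eqref{Group} lies in $\ker\lambda$,
contains $Z\cap\ker\lambda=Z_n$, and generates $\Gamma$ together with $Z$.
Hence it equals $\ker\lambda$.
\end{proof}

\section{The conjugacy problem}\label{Conjugacy}

In this section $G$ and $G'$ are supplements, and primed symbols refer to
$G'$.

\subsection{Conjugacy by monomial matrices}

\begin{lemma}\label{Moves}
$G$ and $G'$ are conjugate in $\Mo(p,\C)$ if and only if they have the same
$a,j,k,m,c$, and $(W',l',i')$ is obtained from $(W,l,i)$ by a sequence of
the following moves.
\begin{itemize}
\item[{\rm(T)}] Replace $(W,l,i)$ by $(W^t,\,u^jl,\,u^{-1}i)$.
\item[{\rm(S)}] If $\hat a=1$, and either $l\neq0$ or $k=0$, change $i$
arbitrarily.
\end{itemize}
\end{lemma}

\begin{proof}
If $G^w=G'$ with $w$ monomial, then $\phi(w)$ normalizes
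$\langle s\rangle$, so $w\in\langle s\rangle\langle t\rangle D$. The element
$s\in GZ$ normalizes $G$. The group $G^t$ is a supplement in
$A_{j,W^t}T_a$. Putting $g=s,t^a,x$ in \eqref{Transport}, and using
Proposition~\ref{Modules}(iii), we see that its label is given by (T).

It remains to consider $G'=G^d$ with $d\in D$. The standard groups $\Gamma$
and $\Gamma'=\Gamma^d$ have the same diagonal subgroup and permutation
part, so they are equal. By \eqref{Transport}, $\lambda'=\lambda$ on $A$;
thus only $c$ and $i$ can change. For $g\in T_a$ we have $g^d=gd^{1-g}$,
where $d^{1-g}\in\Gamma\cap X=B\langle x\rangle$. Hence
\[
\lambda(g)/\lambda'(g)=\lambda(d^{1-g})\in\langle\lambda(x)\rangle .
\]
Now $\lambda(x)^p=1$, and $\lambda(x)\neq1$ precisely when $l\neq0$ or
$k=0$ (if $j=0$ then $x$ generates $Z_p$). Taking $g=t^a$, whose order is
prime to $p$, gives $c'=c$. Taking $g=s$ and recalling (L3), we get $i'=i$
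unless (S) applies.

Conversely, suppose that (S) applies, and choose $d$ with $\gamma(d)=x$.
Then $s^d=sx$, so $d$ normalizes $\Gamma=A\langle s\rangle$. Conjugation by
$d$ divides $\lambda(s)$ by $\lambda(x)\neq1$. Hence the powers of $d$
realize every value of $i$.
\end{proof}

\subsection{Conjugacy by other matrices}

Call $G$, or its label, \emph{exceptional} if $|A:Z|=p$; that is, if $j=1$
and $W=1$.

\begin{lemma}\label{NonMonomial}
If $G^w=G'$ and $w$ is not monomial, then $G$ and $G'$ are exceptional.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lines}, the abelian normal subgroup $A^w$ of $\Gamma'$ is not
diagonal. Therefore $\phi(A^w)=\langle s\rangle$. As $A^w$ is abelian, $s$
centralizes $A^w\cap D$, which must then be $Z$. So $|A:Z|=|A^w:Z|=p$. The
same argument applies to $G'$ and $w^{-1}$.
\end{proof}

An exceptional group has $|G\cap Z|=p^km$ and $|G:G\cap Z|=p^2\hat a$. So
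conjugate exceptional groups have the same $a,k,m$.

\begin{lemma}\label{Exceptional}
Consider the exceptional groups with given $a,k,m$.
\begin{itemize}
\item[{\rm(i)}] If $\hat a=1$, then they lie in exactly two
$\GL(p,\C)$-conjugacy classes, represented by $(l,i)=(0,0)$ and $(0,1)$.
\item[{\rm(ii)}] If $\hat a>1$, then they all have $l=i=0$, and two of them
are conjugate if and only if $c'\equiv\pm c\bmod\hat a$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y=\mathrm{diag}(\zeta,\zeta^2,\ldots,\zeta^p)$. Since $\gamma(y)=z_p$,
we have $A=Z\langle y\rangle=Z\langle x\rangle$. Let $e$ be the Vandermonde
matrix $[\zeta^{\alpha\beta}]_{\alpha,\beta}$. Comparing entries gives
$se=ey$, $ye=es^{-1}$, and $te=et^{-1}$. Thus
\[
s^e=y,\qquad y^e=s^{-1},\qquad t^e=t^{-1},
\]
and $e$ normalizes $\Gamma$.

By (L1), $p$ divides $n$. So we may attach to $G$ the character
$\mu=\lambda\cdot\det^{-n/p}$ of $\Gamma$. It is trivial on $Z$, and it too
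obeys \eqref{Transport}. Since $\mu(x)=\xi^l$, we have $l=0$ if and only if
$\mu$ is trivial on $A$.

(i) As $\det(s)^p=1$, there is exactly one value $i_0$ of $i$ for which
$\mu(s)=1$. If $p$ is odd then $i_0=0$; so $i_0\in\{0,1\}$ for every $p$.
If $l\neq0$, use (S) to make $i=i_0$. Then $G'=G^e$ has
$\mu'(y)=\mu(s)=1$, whence $l'=0$. Once $l=0$, the move (T) brings $i$ to
$0$ or $1$. The character $\mu$ is trivial for exactly one of these two
groups, so they are not conjugate.

(ii) Conditions (L2) and (L3) give $l=i=0$. Conjugation by $e$ replaces $c$
by $-c$. Conversely, let $G^w=G'$, and put $E=A\langle s\rangle$. Here $p$
is odd, so $\mu$ and $\mu'$ are trivial on $E$. The group $E/Z\cong\F_p^2$
is the normal Sylow $p$-subgroup of $\Gamma/Z$, and is therefore normalized
by $w$. Write $(t^a)^w\in t^rE$. Then $t^a$ and $t^r$ have the same
eigenvalues on $E/Z$. Since $s^t=s^u$ and $y^t=y^{u^{-1}}$, these
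eigenvalues are $u^{\pm a}$ and $u^{\pm r}$. Hence $t^r=t^{\pm a}$, and
$\mu(t^a)=\mu'(t^{\pm a})$. Because $\det t^a=\det t^{-a}$, it follows that
$\lambda(t^a)=\lambda'(t^{\pm a})$; that is, $c\equiv\pm c'$.
\end{proof}

\subsection{The list}

Order $\mathcal W$ lexicographically by the arrays $\nu(q,r)$, reading the
entries in order of $q$ and then of $r$. By
Proposition~\ref{Modules}(iii), $t$ acts on an array by shifting each row
$\nu(q,1),\ldots,\nu(q,v)$ cyclically one place to the right. For
$H\leq\langle t\rangle$, say that $W$ is \emph{$H$-minimal} if it is the
least member of its $H$-orbit.

\begin{definition}
Put $j_0=\gcd(j,p-1)$. Each row of Table~\ref{List} defines a family,
consisting of the groups \eqref{Group} whose labels meet the conditions in
that row. Let $\mathcal L^*$ be the union of the first four families. Let
$\mathcal M^*$ be the union of the last three, over all $a$ with
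$\hat a>1$.
\end{definition}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|l|}\hline
Family & $\hat a$ & Exceptional & $l$ & $i$ & Further conditions\\
\hline\hline
$\mathcal L_1$ & $1$ & yes & $0$ & $0,1$ & none\\
$\mathcal L_2^*$ & $1$ & no & $0$ & $1$ &
 $k\geq1$, or $W$ is $\langle t\rangle$-minimal\\
$\mathcal L_3^*$ & $1$ & no & $0$ & $0$ &
 $k\geq1$, and $W$ is $\langle t\rangle$-minimal\\
$\mathcal L_4^*$ & $1$ & no & $u,\ldots,u^{j_0}$ & $0$ &
 $W$ is $\langle t^{(p-1)/j_0}\rangle$-minimal\\ \hline
$\mathcal M_1^{[a]}$ & $>1$ & yes & $0$ & $0$ & $c\leq\hat a/2$\\
$\mathcal M_2^{[a]}$ & $>1$ & no & $0$ & $0$ &
 $W$ is $\langle t\rangle$-minimal\\
$\mathcal M_3^{[a]}$ & $>1$ & no & $u,\ldots,u^{j_0}$ & $0$ &
 $W$ is $\langle t^{(p-1)/j_0}\rangle$-minimal\\ \hline
\end{tabular}
\medskip
\caption{Labels of the conjugacy class representatives}
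\label{List}
\end{table}

\begin{theorem}\label{Main}
For every prime $p$, the groups in $\mathcal L^*\cup\mathcal M^*$ are finite
solvable irreducible subgroups of $\Mo(p,\C)$, and every such subgroup is
$\GL(p,\C)$-conjugate to exactly one of them.
\end{theorem}

\begin{proof}
By Theorems~\ref{Split} and \ref{Labels}, we need only show that the table
selects one label from each conjugacy class of supplements. By
Lemmas~\ref{Moves} and \ref{NonMonomial}, no class contains both exceptional
and non-exceptional groups. Lemma~\ref{Exceptional} settles the exceptional
classes, giving $\mathcal L_1$ and $\mathcal M_1^{[a]}$. The other classes
are the orbits of triples $(W,l,i)$ under (T) and (S), with $a,j,k,m,c$
fixed. Neither move affects whether $l=0$.

Suppose that $\hat a=1$, $l=0$, and $k\geq1$. Only (T) is available, and
$\langle t\rangle$ permutes the non-zero values of $i$ regularly. So an
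orbit with $i\neq0$ has a unique member with $i=1$; these form the part of
$\mathcal L_2^*$ with $k\geq1$. An orbit with $i=0$ has a unique member
with $W$ minimal; these form $\mathcal L_3^*$.

In every other case, $i$ is either forced to be $0$ by (L3) or can be
changed at will by (S). We take $i=1$ if $\hat a=1$ and $k=0$, and $i=0$
otherwise. It remains to choose one pair $(W,l)$ from each
$\langle t\rangle$-orbit. If $l=0$, we choose $W$ to be
$\langle t\rangle$-minimal. This gives $\mathcal M_2^{[a]}$ and the rest of
$\mathcal L_2^*$. If $l\neq0$, then the orbit of $l$ is a coset of
$\langle u^j\rangle=\langle u^{j_0}\rangle$ in $\F_p^\times$. It contains
exactly one of $u,u^2,\ldots,u^{j_0}$. The stabilizer of that value is
$\langle t^{(p-1)/j_0}\rangle$, and we minimize $W$ under this group. This
gives $\mathcal L_4^*$ and $\mathcal M_3^{[a]}$.
\end{proof}

\section{Comparison with the published list}

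The families in Table~\ref{List} carry the names that they have in
\cite[\S\S 4--5]{BFO}. The matrices $x_{p^j}$ and the groups $X_{p^j}$ and
$Y_{j,k,l}$ are the same as there. The product $\prod_qW_q$ of that paper is
our $W\times Z_m$, its array $\mathsf N$ is our $\nu(q,r)$ with each row
continued periodically, and its $j'$ is our $j_0$.

Only $X^{(r)}_{q,\nu}$ is defined differently. In \cite{BFO} one sets
$g_{r+1}(\mathrm{x})=\gcd(g_r(\mathrm{x}^u),f)$ over $\F_q$, lifts the $g_r$
to a $q$-adic factorization $f=f_1\cdots f_v$, and takes the elements of
$X[q^\nu R]$ annihilated by $f_r(s)$. To see that this is our module, let
$\nu\geq1$ and replace each $f_r$ by an integer polynomial congruent to it
modulo $q^\nu$. The recursion gives $(q,f_r(\zeta))=\fq_r$. So $f_r(\zeta)$
lies in no other prime above $q$, while $\prod_rf_r(\zeta)\in q^\nu R$.
Hence $(q^\nu,f_r(\zeta))=\fq_r^\nu$, and the module is $X[\fq_r^\nu]$. For
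the same choice of the polynomials $g_1$, the two lists therefore consist
of the same matrix groups.

The group \eqref{Group} has order $p^{j+k+1}m\hat a|W|$, and
$|X^{(r)}_{q,\nu}|=q^{\nu(p-1)/v}$. So the classes of a given order can be
counted by hand from Table~\ref{List}. For order
$2^6\cdot3^4\cdot5^2\cdot7$ we find $417$, $231$, $24$, and $12$ classes in
degrees $2$, $3$, $5$, and $7$, respectively. The total of $684$ agrees
with the machine count in \cite[Table~3]{BFO}.

\end{document}
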